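# Finner's inequality in no-signaling networks: where it holds and where it fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renou, Wang, Boreiri, Beigi, Gisin and Brunner conjectured that Finner's inequality holds in every network of independent sources, in every no-signaling theory. We settle this conjecture. We prove the inequality on every network whose sources are no-signaling quantum channels, used adaptively and in any order. This model includes multipartite entanglement, no-signaling boxes and their interleaved use. The proof adapts the chain-rule allocation argument that Mukherjee and Kashyap used for secret-key agreement. For general theories we show that the conjecture is false, already on the triangle with binary outputs. The weights valid in all no-signaling theories form exactly the stable set polytope of the network.

## 1. Introduction

A *network* $H=(V,E)$ consists of a finite set $V$ of parties and a finite family $E$ of nonempty subsets covering $V$. Repeated subsets are allowed. Each $e\in E$ is an independent source shared by its members. Without communicating, each party $v$ produces an output $X_v$ in a finite set.

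For weights $\eta\in[0,\infty)^V$, *Finner's inequality* states that
$$
\mathbb E\prod_v g_v(X_v)^{\eta_v}\le\prod_v\big(\mathbb E\,g_v(X_v)\big)^{\eta_v}
\qquad\text{for all functions } g_v>0. \tag{F}
$$
By continuity it extends to $g_v\ge0$, and in particular gives
$$
\Pr[X=x]\le\prod_v\Pr[X_v=x_v]^{\eta_v}. \tag{1}
$$

It also gives an information inequality. Let $P$ be the law of $X$, let $Q\ll P$, and take $g_v=Q_v/P_v$. Jensen's inequality and (F) give $\sum_v\eta_vD(Q_v\|P_v)\le D(Q\|P)$. Averaging over $Q=P(\cdot\mid L=l)$ yields, for any finite random variable $L$,
$$
\sum_v\eta_v I(X_v;L)\le I(X;L). \tag{2}
$$

Let $G(H)$ be the graph joining two parties when they share a source. Define
$$
\begin{aligned}
\mathrm{FRAC}(H)&=\Big\{\eta\ge0:\ \sum_{v\in e}\eta_v\le1\text{ for all }e\in E\Big\},\\
\mathrm{STAB}(H)&=\operatorname{conv}\{\mathbf 1_I:\ I\text{ independent in }G(H)\}.
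\end{aligned}
$$

**Conjecture** (Renou et al. [3]; see also the survey [4]). In every no-signaling theory, (F) holds for all $\eta\in\mathrm{FRAC}(H)$.

### Previous results

- Finner [2] proved (F) for classical sources and all $\eta\in\mathrm{FRAC}(H)$.
- Renou et al. [3] proved it for quantum networks with bipartite sources. They also proved (1) for wirings of no-signaling boxes on the triangle.
- Luo's preprint [5] states the inequality for all quantum networks and announces an extension to no-signaling sources. We do not use those statements. We claim no priority for the two special cases of Theorem 1 in which all sources are quantum states, or all are classically wired boxes.
- Girardin and Gisin [6] gave evidence against the conjecture: a four-output triangle distribution that violates (1) and passes the polygon inflation tests with up to nine parties. They left open whether a violation can pass all such tests.

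### New results

**Theorem 1.** Suppose the sources of $H$ are no-signaling quantum channels. Let each party use its shares in any adaptively chosen order, with quantum memory and arbitrary quantum instruments in between. Then (F) holds for every $\eta\in\mathrm{FRAC}(H)$.

Section 2.1 defines this model. It allows, for example, feeding the result of an entangled measurement into a Popescu–Rohrlich box whose output controls the next measurement. It also allows post-quantum boxes with quantum inputs and outputs.

**Theorem 2.** Let $H$ be any network and let $\eta\ge0$.

1. If $\eta\in\mathrm{STAB}(H)$, then (F) holds in every no-signaling theory with independent sources.
2. If $\eta\notin\mathrm{STAB}(H)$, then (1) fails on $H$, with binary outputs, in some finite-dimensional, no-signaling, locally tomographic generalized probabilistic theory.

Part 1 is a standard Hölder argument, as in Janson [8]. The new content is part 2.

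**Corollary 3.** The conjecture holds for $H$ if and only if $G(H)$ is perfect and every clique of $G(H)$ is contained in a source. If all sources have two members, it holds if and only if $G(H)$ is bipartite.

Section 4 gives two applications, to secret-key agreement and to the optimal fidelity of GHZ states in networks.

### Method

Mukherjee and Kashyap [1, Lemma 6] proved that
$$
\sum_vI(X_v;L)\le tH(L)
$$
when independent random bits are placed on the edges of a $t$-uniform hypergraph. This is an instance of (2). Their proof orders the parties and singles out the sources in which each party comes first. It then expands each party's information by the chain rule and allocates the resulting terms so that each source is counted once per group.

We follow this plan with two changes. First, quantum sources have no values to condition on, so we replace chain-rule terms by telescoping operator factors and combine allocations by complex interpolation, in the manner of Stein [14]. Second, different parties may use their sources in incompatible orders. We therefore use only allocations in which a source goes to its first party, and we choose the order of the parties at random, as in Radhakrishnan's entropy argument [13].

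A joint measurement in a general theory need not admit such a chain rule. To exploit this, we start from the observation that polygon inflations do not see the three-party correlator of the triangle [6, 7]. We construct complete theories in which the top correlator can be changed on any connected network.

## 2. Proof of Theorem 1

### 2.1 The model

All Hilbert spaces are finite-dimensional. Since (F) is preserved under limits, infinite-dimensional quantum sources follow by truncation.

A *box* on $e$ is a quantum channel $\mathcal N_e$ from $\bigotimes_{v\in e}I_{e,v}$ to $\bigotimes_{v\in e}O_{e,v}$ that is no-signaling [11]. This means that for every $S\subseteq e$ there is a marginal channel $\mathcal N_{e,S}$ with
$$
\operatorname{tr}_{O_{e\setminus S}}\circ\,\mathcal N_e=\mathcal N_{e,S}\circ\operatorname{tr}_{I_{e\setminus S}} .
$$
Marginals of boxes are boxes. Quantum states are boxes with trivial inputs, and ordinary no-signaling boxes are boxes with classical inputs and outputs. Each source supplies one box. Several boxes on the same parties are modeled by repeating the source.

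A *strategy* of party $v$ is a finite rooted tree with a memory space $K_s$ at each node $s$. The root and the leaves have memory $\mathbb C$, and each leaf is labeled by an output. There are two kinds of internal nodes.

- An *instrument node* $s$ has an operator $A_{s'}:K_s\to K_{s'}$ for each child $s'$, with $\sum_{s'}A_{s'}^*A_{s'}=1$.
- A *query node* for $e\ni v$ has memory $K_s=R\otimes I_{e,v}$ and a single child, with memory $R\otimes O_{e,v}$.

Every root-to-leaf path queries each $e\ni v$ exactly once. These conventions lose no generality: a party can record all Kraus indices, add dummy queries, and measure out its memory at the end.

For a leaf $\ell$ and linear maps $\Lambda_e$ from operators on $I_{e,v}$ to operators on $O_{e,v}$, let $w_\ell((\Lambda_e)_{e\ni v})$ be the scalar obtained by composing the steps along the path to $\ell$. Instrument steps act as $\rho\mapsto A\rho A^*$, and queries act as $\mathrm{id}\otimes\Lambda_e$. This expression is multilinear, so it defines a functional on the tensor product. The joint law of the leaves is
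$$
P\big((\ell_v)_v\big)=\Big(\bigotimes_vw_{\ell_v}\Big)\Big(\bigotimes_e\mathcal N_e\Big). \tag{3}
$$
For states this is the Born rule. For classical boxes and wirings it is the usual product of box probabilities.

Similarly, for operators $B_e:I_{e,v}\to O_{e,v}$, let $a_\ell((B_e)_{e\ni v})$ be the product of the operators $A$ and $1\otimes B_e$ along the path. On the maps $\rho\mapsto B_e\rho C_e^*$, the functional $w_\ell$ equals $a_\ell(B)\overline{a_\ell(C)}$. Hence, if $N_{e,k}$ are Kraus operators of $\mathcal N_e$, linearity gives
$$
P\big((\ell_v)_v\big)=\sum_{(k_e)}\Big|\Big(\bigotimes_va_{\ell_v}\Big)\Big(\bigotimes_eN_{e,k_e}\Big)\Big|^2. \tag{4}
$$
The equality of (3) and (4) is algebraic. It remains true when further operators are inserted along the paths.

### 2.2 Removing a party

The following lemma is a form of the known fact that no-signaling channels lie in the span of product channels [12].

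**Lemma 4.** Let $v$ belong to each of several boxes $\mathcal N_e$. Let $W$ be a multilinear functional of $v$'s shares that equals $1$ on every tuple of trace-preserving linear maps. Then contracting $W$ with $\bigotimes_e\mathcal N_e$ gives $\bigotimes_e\mathcal N_{e,e\setminus\{v\}}$.

*Proof.* Fix $e$. Let $\mathcal T$ be the space of linear maps $\Lambda$ on $v$'s share for which $\operatorname{tr}\circ\Lambda$ is a scalar multiple of $\operatorname{tr}$. The no-signaling condition for $S=e\setminus\{v\}$ says that $\mathcal N_e$ lies in the tensor product of $\mathcal T$ with the space of maps on the other shares.

The trace-preserving maps form an affine hyperplane of $\mathcal T$ that misses $0$, so they span $\mathcal T$. Thus $\mathcal N_e=\sum_i\Lambda_{e,i}\otimes\Gamma_{e,i}$ with every $\Lambda_{e,i}$ trace-preserving. Tracing out $v$'s output shows that $\sum_i\Gamma_{e,i}=\mathcal N_{e,e\setminus\{v\}}$. Now expand every box in this way and apply $W$. ∎

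For any strategy, $W=\sum_\ell w_\ell$ satisfies the hypothesis, because each step preserves the trace after summing over children. Removing the parties one at a time shows that (3) sums to $1$. It also shows that the law of $X_v$ is obtained by running $v$'s strategy with the channels $\mathcal N_{e,\{v\}}$.

### 2.3 The chain rule

Fix functions $g_v>0$, scaled so that $\mathbb E g_v(X_v)=1$. By continuity, assume that every $\eta_v$ is positive.

In the tree of $v$, define operators $M_s$ on $K_s$ backwards from the leaves:
$$
M_s=\begin{cases}
g_v(\text{label of }s)&\text{at a leaf},\\[2pt]
\sum_{s'}A_{s'}^*M_{s'}A_{s'}&\text{at an instrument node},\\[2pt]
(\mathrm{id}\otimes\mathcal N_{e,\{v\}}^*)(M_{s'})&\text{at a query to }e\text{ with child }s'.
\end{cases} \tag{5}
$$
Each $M_s$ is at least $(\min g_v)\cdot1$, so it is positive definite. At the root, $M_s=\mathbb Eg_v(X_v)=1$.

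For bookkeeping, add a new singleton source $\{v\}$ for each party, and regard $v$'s instrument steps as belonging to it. This does not change $\mathrm{FRAC}(H)$. Every step of $v$ now belongs to some source $e\ni v$.

Introduce a complex variable $z_{e,v}$ for each pair with $v\in e$. In a step $s\to s'$ belonging to $e$, replace the step operator $T$, which is $A_{s'}$ or $1\otimes B_e$, by
$$
M_{s'}^{\,z_{e,v}/2}\;T\;M_s^{-z_{e,v}/2}. \tag{6}
$$
Let $\Phi(z)$ be the vector of all the amplitudes in (4) after this replacement, indexed by the tuples $(\ell_v)$ and $(k_e)$.

Put $x^*_{e,v}=\eta_v$. At $z=x^*$ the inserted factors telescope, and $a_\ell$ is multiplied by $g_v(\text{label of }\ell)^{\eta_v/2}$. Therefore
$$
\|\Phi(x^*)\|^2=\mathbb E\prod_vg_v(X_v)^{\eta_v}. \tag{7}
$$

Each coordinate of $\Phi$ is a finite linear combination of exponentials $e^{\langle\lambda,z\rangle}$ with real $\lambda$. So $\Phi$ is entire, and it is bounded wherever $\operatorname{Re}z$ is bounded. It follows that
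$$
\mathcal C=\{x\text{ real}:\ \|\Phi(x+iy)\|\le1\text{ for all real }y\}
$$
is convex. Indeed, for $x^0,x^1\in\mathcal C$, apply Hadamard's three-lines theorem to $\zeta\mapsto\Phi((1-\zeta)x^0+\zeta x^1+iy)$.

By (7), it remains to prove that $x^*\in\mathcal C$.

### 2.4 Allocation

Call a $0/1$ vector $x$ an *ordered allocation* if, for some linear order on $V$, we have $x_{e,v}=1$ only when $v$ is the first member of $e$.

**Lemma 5.** If $x$ is an ordered allocation, then $\|\Phi(x+iy)\|=1$ for all real $y$.

*Proof.* Put $z=x+iy$. Then $\|\Phi(z)\|^2$ is the sum of (3) over all leaves, computed with the modified steps. We remove the parties from last to first.

Let $v$ be the last remaining party. Inductively, every box has been replaced by its marginal on the remaining parties. If $x_{e,v}=1$, all other members of $e$ have been removed, so this box is now $\mathcal N_{e,\{v\}}$. Plug these channels into $v$'s tree. Consider a step of $v$ belonging to $e$.

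If $x_{e,v}=0$, both factors inserted in (6) are unitary. An instrument remains an instrument, and a query remains trace-preserving whenever a trace-preserving map is plugged in.

If $x_{e,v}=1$, then by (5) the adjoint of the modified step, summed over children, sends the identity to
$$
M_s^{-\bar z_{e,v}/2}\,M_s\,M_s^{-z_{e,v}/2}=1 .
$$
So this step also preserves the total trace.

Hence $v$'s total functional equals $1$ on all trace-preserving maps in its remaining slots, and Lemma 4 removes $v$. When all parties have been removed, the value is $1$. ∎

**Lemma 6.** The vector $x^*$ is a convex combination of ordered allocations.

*Proof.* Order the parties by independent exponential clocks with rates $\eta_v$. Write $\eta(e)=\sum_{u\in e}\eta_u\le1$. Party $v$ is first in $e$ with probability $\eta_v/\eta(e)$. Independently of the clocks, allocate $e$ to its first member with probability $\eta(e)$, and otherwise to nobody. Then $\mathbb E\,x_{e,v}=\eta_v$. ∎

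Lemmas 5 and 6 and the convexity of $\mathcal C$ give $x^*\in\mathcal C$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

For part 1, we use only that parties no two of which share a source have mutually independent outputs. Write $\eta=\sum_I\lambda_I\mathbf 1_I$ as a convex combination of independent sets. Hölder's inequality gives
$$
\mathbb E\prod_vg_v^{\eta_v}\le\prod_I\Big(\mathbb E\prod_{v\in I}g_v\Big)^{\lambda_I}=\prod_v(\mathbb Eg_v)^{\eta_v}.
$$

For part 2, we must construct states and measurements that give valid probabilities however many copies are used and however they are connected.

### 3.1 Kits and the theories they generate

A *leg* is a pair $(e,v)$ with $v\in e$. A *kit* on $H$ consists of:

- a finite alphabet $B_{e,v}$ for each leg;
- a probability distribution $\omega_e$ on $\prod_{v\in e}B_{e,v}$ for each source;
- for each party, real numbers $R_v(a\mid b)$, where $a\in\{0,1\}$ and $b\in\prod_{e\ni v}B_{e,v}$, satisfying $R_v(0\mid b)+R_v(1\mid b)=1$.

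The numbers $R_v(a\mid b)$ may be negative.

An *experiment* has finitely many copies of sources and parties. Each copy of $v$ is attached, for every $e\ni v$, to the $v$-leg of some copy of $e$. No leg is attached twice, and unattached legs are called *free*. The weight of outputs $a$ and free-leg values $b_{\rm free}$ is
$$
p(a,b_{\rm free})=\sum_{b_{\rm attached}}\ \prod_{\text{source copies}}\omega\ \prod_{\text{party copies}}R .
$$
These weights sum to $1$. The kit is *valid* if all weights in all experiments are nonnegative. Its *output law* is the law of $a$ in the experiment with one copy of each source and party.

**A valid kit generates a generalized probabilistic theory** (see [10] for the framework). There is one elementary system type for each leg, with vector space $\mathbb R^{B_{e,v}}$. Composite systems are tensor products, and the unit effect sums the coordinates. The basic tests are the preparations $\omega_e$, the measurements $R_v$, and the readout of one leg, whose effects are the coordinate functionals. Measurements consume their input systems.

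Allow all circuits built from these tests with identity wires, swaps, classical randomness, classical control and coarse-graining. The resulting theory has the required properties:

- Each branch of a closed circuit is an experiment with a specified outcome, so all probabilities are nonnegative. This covers conditional states and entanglement swapping.
- Each test, summed over its outcomes, preserves the unit effect. So probabilities are normalized, and no test changes the statistics of other systems.
- Products of single-leg readouts determine any joint state, so the theory is locally tomographic.

The point masses of $\mathbb R^{B_{e,v}}$ need not be states of the theory, so $\omega_e$ need not be separable.

We use three simple constructions of valid kits.

**Classical kits.** A kit with all $R_v\ge0$ is valid.

**Extension.** For nonempty $S\subseteq V$, let $H[S]$ have as sources the nonempty sets $e\cap S$, with multiplicity. A valid kit on $H[S]$ extends to $H$: give the new legs one-letter alphabets and let the new parties output $0$. Deleting these trivial parts from an experiment leaves an experiment on $H[S]$, so the extension is valid.

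**OR.** Given valid kits on $H$, run them side by side and let each party output the OR of its bits. Each new weight is a sum of products of old weights, so the result is valid. Its output is the coordinatewise OR of independent samples from the original output laws.

### 3.2 Changing the top correlator

For a law $P$ on $\{0,1\}^V$, let $P^c$ be the law obtained by flipping each bit independently with probability $c$. Put $s(1)=1$ and $s(0)=-1$.

**Lemma 7.** Let $H$ be connected, with $n$ parties, and let $P$ be the output law of a valid kit. Let $0<c\le\frac12$ and $0<\kappa\le1$. If
$$
P'(a)=P^c(a)+\kappa\prod_vs(a_v)
$$
is nonnegative for every $a$, then $P'$ is the output law of a valid kit.

*Proof.* Choose an integer $m$ so large that $\varepsilon=(\kappa/m)^{1/n}\le c^2$, and put $\gamma=1/m$.

Append a string $\xi_{e,v}\in\{\pm1\}^m$ to each leg. Source $e$ draws its strings independently of its old variables, with density
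$$
1+\gamma^{|e|}\sum_{j=1}^m\prod_{v\in e}\xi_{e,v}(j) \tag{8}
$$
relative to the uniform distribution. This is a probability density because $m\gamma^{|e|}\le1$.

Let $R_v^c=(1-2c)R_v+c$, which is $R_v$ followed by a flip with probability $c$. Let $\deg v$ be the number of sources containing $v$. The new response is
$$
R'_v(a\mid b,\xi)=R_v^c(a\mid b)+s(a)\,\varepsilon\,\gamma^{-\deg v}\sum_{j=1}^m\prod_{e\ni v}\xi_{e,v}(j). \tag{9}
$$
It sums to $1$ over $a$.

Weights factor over connected components, so it suffices to consider a connected experiment. Suppose it has $N$ party copies and $f$ free legs.

Expand the product of the factors (8) and (9). Each source or party copy selects either its first term or an index $j$. Averaging over the string on an attached leg gives zero unless its two ends make the same selection. By connectedness, only the terms in which all copies make the same selection survive. In a term with index $j$, the powers of $\gamma$ cancel on every attached leg. Hence the new weights satisfy
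$$
2^{mf}p'(a,b_{\rm free},\xi_{\rm free})
=p^c(a,b_{\rm free})
+\mu(b_{\rm free})\,\varepsilon^N\gamma^f\prod_{i=1}^Ns(a_i)\sum_{j=1}^m\prod_{l\text{ free}}\xi_l(j). \tag{10}
$$
Here $p^c$ is the weight computed with the old sources and the responses $R^c$, and $\mu$ is the marginal law of the old free-leg variables.

We claim that
$$
p^c(a,b_{\rm free})\ge c^N\mu(b_{\rm free}). \tag{11}
$$
To see this, expand $\prod\big((1-2c)R+c\big)$. Each term is a nonnegative multiple of a weight of the old kit, in an experiment with some party copies deleted, summed over the newly freed legs. All terms are therefore nonnegative. The term that deletes every party copy is $c^N\mu(b_{\rm free})$.

By (10) and (11), the new weight is nonnegative whenever $m\varepsilon^N\gamma^f\le c^N$. If $f\ge1$, this holds because $m\gamma=1$ and $\varepsilon\le c$.

Suppose $f=0$. Whenever $v\in e$, the attachments match the copies of $v$ bijectively with the copies of $e$. Since $H$ is connected, all parties and sources have the same number $k$ of copies, and $N=kn$. If $k\ge2$, then
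$$
m\varepsilon^{kn}=\kappa\,\varepsilon^{(k-1)n}\le c^{2(k-1)n}\le c^{kn},
$$
as required. If $k=1$, the experiment is $H$ itself. Then (10) equals $P'(a)$, which is nonnegative by hypothesis. ∎

For $n\ge2$, the laws $P'$ and $P^c$ have the same one-party marginals.

### 3.3 An explicit counterexample

On the triangle, let each source be a shared bit that equals $1$ with probability $q\le\frac12$. Let each party output the OR of its two bits. Then
$$
P(000)=(1-q)^3,\qquad P(110)=P(101)=P(011)=q(1-q)^2 .
$$
These are exactly the four outcomes with $\prod_vs(a_v)=-1$. Since $P^c\ge(1-c)^3P$, Lemma 7 applies with $c=q^2$ and $\kappa=(1-c)^3q(1-q)^2$. It gives a theory in which
$$
\Pr[X=111]\ge(1-q^2)^3q(1-q)^2,\qquad \Pr[X_v=1]\le2q+q^2 .
$$
For $q=0.01$, the first probability exceeds $0.0097$. The right side of (1), with $\eta=(\frac12,\frac12,\frac12)$, is less than $0.0029$. The ratio of the two sides tends to infinity as $q\to0$.

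### 3.4 All networks

For $w\in(0,\infty)^V$ and $S\subseteq V$, let $\alpha_w(S)$ be the largest total weight of an independent subset of $S$.

**Proposition 8.** For every $H$ and $w$ there is a constant $C$ such that, for all sufficiently small $q>0$, some valid kit satisfies
$$
\Pr[X_v=1]\le Cq^{w_v}\ \text{ for all }v,\qquad \Pr[X=\mathbf 1_V]\ge q^{\alpha_w(V)}/C .
$$

*Proof.* We use induction on $n=|V|$. All constants may depend on $H$ and $w$, but not on $q$.

For $n=1$, use a classical coin. If $H$ is disconnected, take the OR of the extended kits for its components. This works because $\alpha_w$ is additive over components.

Let $H$ be connected, with $n\ge2$. For every nonempty $S\subsetneq V$, take the kit on $H[S]$ given by induction and extend it to $H$. Let $P$ be the output law of the OR of all these kits. By the union bound, $P(X_v=1)=O(q^{w_v})$.

Each of the constituent kits outputs all zeros with probability $1-o(1)$. The output $\mathbf 1_S$ occurs if the kit for $S$ outputs $\mathbf 1_S$ and all the others output zeros. So there is a constant $\delta\in(0,1]$ such that, for small $q$,
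$$
P(\mathbf 1_S)\ge\delta q^{\alpha_w(S)}\ge\delta q^{\alpha_w(V)}
\qquad\text{for every }S\subsetneq V,
$$
including $S=\varnothing$.

Put $c=q^{\max_vw_v}$ and $\kappa=(1-c)^n\delta q^{\alpha_w(V)}$. Then $P^c(a)\ge\kappa$ for all $a\ne\mathbf 1_V$, and the sign $\prod_vs(a_v)$ is positive at $a=\mathbf 1_V$. Lemma 7 gives a valid kit with $P'(\mathbf 1_V)\ge\kappa$. Its marginals satisfy $P'(X_v=1)\le P(X_v=1)+c=O(q^{w_v})$. ∎

*Proof of Theorem 2, part 2.* Let $\eta\notin\mathrm{STAB}(H)$. By separation, some vector $w$ satisfies $\langle w,\eta\rangle>\max_I\langle w,\mathbf 1_I\rangle$, where $I$ ranges over independent sets.

Replace the negative entries of $w$ by $0$. This does not decrease the left side. It leaves the right side unchanged, because subsets of independent sets are independent. After a small perturbation, we have $w>0$ and $\langle w,\eta\rangle>\alpha_w(V)$.

For the kits of Proposition 8, inequality (1) would give $q^{\alpha_w(V)}=O(q^{\langle w,\eta\rangle})$. This is false as $q\to0$. ∎

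*Proof of Corollary 3.* By Theorem 2, the conjecture holds for $H$ exactly when $\mathrm{FRAC}=\mathrm{STAB}$. Let $\mathrm{QSTAB}$ be the set of nonnegative vectors with sum at most $1$ on every clique of $G(H)$. Then
$$
\mathrm{STAB}\subseteq\mathrm{QSTAB}\subseteq\mathrm{FRAC}.
$$
By Chvátal's theorem [9], the first inclusion is an equality if and only if $G(H)$ is perfect. The second is an equality if every clique lies in a source. If a clique $K$ lies in no source, then $\mathbf 1_K/(|K|-1)$ belongs to $\mathrm{FRAC}\setminus\mathrm{QSTAB}$. Finally, a graph is perfect and triangle-free exactly when it is bipartite. ∎

The inequality of Mukherjee and Kashyap fails as badly as possible in these theories. Take the complete graph on $n$ parties, apply Proposition 8 with $w\equiv1$, and let $L$ indicate the event $X=\mathbf 1_V$. Then $H(L)=\Theta(q\log\frac1q)$, while $H(L\mid X_v)=O(q)$. Hence $\sum_vI(X_v;L)=(n-o(1))H(L)$. In the model of Theorem 1, this sum is at most $2H(L)$.

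## 4. Two applications

Both applications use only the case of Theorem 1 in which the sources are quantum states.

### 4.1 Public discussion in secret-key agreement

**Corollary 9.** Let $n$ parties share independent quantum states, each held by at most $t$ parties. Suppose they use local operations and a fixed schedule of classical broadcasts, with transcript $F=(F_1,\dots,F_r)$ and outputs $K_1,\dots,K_n$. Then
$$
t\,H(F,K_1,\dots,K_n)\ge H(F)+\sum_vH(K_v\mid F).
$$
In particular, if every $K_v$ equals $K$, then $(t-1)H(F)\ge(n-t)H(K\mid F)$.

*Proof.* Fix a transcript $f$ and outputs $k$. Let each party run the protocol in isolation, taking the other parties' messages from $f$. The real probability $P(f,k)$ equals the probability that every isolated party produces its own part of $(f,k)$, because both events apply the same local completely positive maps to the sources. By (1) with $\eta\equiv1/t$,
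$$
P(f,k)^t\le\prod_v\Big[\pi_v(k_v\mid f)\prod_{j:\,v\text{ sends }F_j}\pi_v(f_j\mid f_{<j})\Big],
$$
where the $\pi_v$ are the successive conditional distributions in $v$'s isolated run.

Take negative logarithms and average under $P$. By Gibbs' inequality, each factor contributes at least the corresponding conditional entropy, $H(K_v\mid F)$ or $H(F_j\mid F_{<j})$. The latter entropies sum to $H(F)$. ∎

The classical Type $\mathcal S$ sources of [1] asymptotically use $(n-t)/(t-1)$ public bits per key bit. Thus unlimited $t$-party entanglement does not improve this ratio.

### 4.2 GHZ fidelity

Let $\tau=\max\{\sum_v\eta_v:\eta\in\mathrm{FRAC}(H)\}$, and let $|\mathrm{GHZ}_d\rangle=d^{-1/2}\sum_{j=1}^d|j\rangle^{\otimes V}$.

**Corollary 10.** Every state $\sigma$ prepared on $H$ from quantum sources, local channels and global shared randomness satisfies
$$
\langle\mathrm{GHZ}_d|\sigma|\mathrm{GHZ}_d\rangle\le d^{\,1-\min(\tau,2)} .
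$$
The bound is attained for every $d$ if $\tau\ge2$, and for infinitely many $d$ otherwise.

*Proof.* By linearity we may fix the shared randomness. Choose $\eta\in\mathrm{FRAC}(H)$ with sum $\beta=\min(\tau,2)$. Measure $\sigma$ in the computational basis. Let $p_j$ be the probability that all parties obtain $j$, and define the probability vector $\bar p_j=\beta^{-1}\sum_v\eta_v\Pr[X_v=j]$.

By (1) and the weighted arithmetic–geometric mean inequality, $p_j\le\bar p_j^{\,\beta}$. Positivity of $\sigma$ and concavity of $x^{\beta/2}$ give
$$
\langle\mathrm{GHZ}_d|\sigma|\mathrm{GHZ}_d\rangle
\le\frac1d\Big(\sum_j\sqrt{p_j}\Big)^2
\le\frac1d\Big(\sum_j\bar p_j^{\,\beta/2}\Big)^2\le d^{1-\beta}.
$$

If $\tau\ge2$, a product state attains the bound. Otherwise, linear programming duality gives rationals $y_e\ge0$ with $\sum_ey_e=\tau$ and $\sum_{e\ni v}y_e\ge1$ for every $v$. Let $N$ be a common denominator, let $q\ge N\tau$ be a prime power, and put $d=q^N$.

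Take a Reed–Solomon code over $\mathbb F_q$ of length $N\tau$ and dimension $N$. Assign $Ny_e$ coordinates to source $e$, which distributes a $q$-level GHZ state for each of them. The joint state is a uniform superposition over $q^{N\tau}$ words. Each party sees at least $N$ coordinates, and these determine a codeword. It can therefore apply a unitary that sends its part of the $j$-th codeword to $|j\rangle|0\rangle$.

The resulting squared overlap with $|\mathrm{GHZ}_d\rangle|0\cdots0\rangle$ is $q^N/q^{N\tau}=d^{1-\tau}$. Discarding the second registers cannot decrease the fidelity. ∎

For bipartite sources, Neumann et al. [15] used Finner's inequality to prove the bounds $d^{-1/2}$ for three parties and $1/d$ for four or more. The construction above follows the decoding idea of Oleynik, Tariq and Chatzinotas [16]. On the network of all $(n-1)$-subsets of $n$ parties, they achieved fidelity $1/q$ for $d=q^{n-1}$ and asked whether general local channels can do better. There $\tau=n/(n-1)$, so Corollary 10 shows that they cannot, even with arbitrary source states.

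## 5. Scope

Theorem 1 requires each party to use its boxes sequentially. It does not cover measurements on boxes that are not wirings, or networks with intermediate processing nodes. Theorem 2 determines all universally valid weights, but it does not decide whether the particular four-output distribution of [6] is realizable.

## References

1. M. Mukherjee and N. Kashyap, *The communication complexity of achieving SK capacity in a class of PIN models*, arXiv preprint, April 2015.
2. H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. 20 (1992).
3. M.-O. Renou, Y. Wang, S. Boreiri, S. Beigi, N. Gisin and N. Brunner, *Limits on correlations in networks for quantum and no-signaling resources*, Phys. Rev. Lett. 123 (2019); arXiv:1901.08287.
4. A. Tavakoli, A. Pozas-Kerstjens, M.-X. Luo and M.-O. Renou, *Bell nonlocality in networks*, arXiv:2104.10700.
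5. M.-X. Luo, *Network configuration theory for all networks*, arXiv:2107.05846.
6. A. Girardin and N. Gisin, *Violation of the Finner inequality in the four-output triangle network*, arXiv:2306.05922.
7. N. Gisin et al., *Constraints on nonlocality in networks from no-signaling and independence*, Nat. Commun. 11 (2020); arXiv:1906.06495.
8. S. Janson, *Large deviations for sums of partly dependent random variables*, Random Structures Algorithms 24 (2004).
9. V. Chvátal, *On certain polytopes associated with graphs*, J. Combin. Theory Ser. B 18 (1975).
10. J. Barrett, *Information processing in generalized probabilistic theories*, Phys. Rev. A 75 (2007).
11. D. Beckman, D. Gottesman, M. A. Nielsen and J. Preskill, *Causal and localizable quantum operations*, Phys. Rev. A 64 (2001).
12. G. Gutoski, *Properties of local quantum operations with shared entanglement*, Quantum Inf. Comput. 9 (2009).
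13. J. Radhakrishnan, *An entropy proof of Bregman's theorem*, J. Combin. Theory Ser. A 77 (1997).
14. E. M. Stein, *Interpolation of linear operators*, Trans. Amer. Math. Soc. 83 (1956).
15. J. Neumann et al., *No quantum advantage without classical communication: fundamental limitations of quantum networks*, arXiv:2503.09473.
16. L. Oleynik, S. Tariq and S. Chatzinotas, *Optimal GHZ-state distribution in LOSR quantum networks via local decoding from information sets*, arXiv:2606.21500.
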